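# Phase separation and Lifshitz transition of attractive spinless fermions in a honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions in a honeycomb lattice with hopping $t$ and nearest-neighbor attraction $V$, without any mean-field approximation. We prove that, for some $\epsilon>0$, the system phase separates for all $V\ge(2-\epsilon)t$ and all temperatures $T\le\epsilon V$. No homogeneous phase then exists at intermediate filling. This range contains $V=2t$, where hard-core bosons cannot order at $T>0$, and an interval below it where both coexisting phases are itinerant. At $T=0$ the coexisting phases are empty and full exactly when $V\ge2t$. Below this point they develop asymptotically free Fermi pockets of particles and of holes, with density $\simeq(3\sqrt3/8\pi)(2-V/t)$. Finally, for $V\ge2.21t$ the stiffness stays below the Kosterlitz–Thouless threshold at every temperature and filling.

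---

Whether an attraction between fermions leads to pairing or to collapse is a long-standing question, familiar from models of the cuprates [1]. It matters especially for one-component fermions, whose paired states can be topological [2] and for which optical lattices offer a tunable attraction [3,4]. In the honeycomb lattice, Poletti, Miniatura and Grémaud [5] predicted three mean-field superfluids, with transitions at $V/t\approx3.36$, $7.12$ and $9.15$. Corboz *et al.* [6] then found by tensor networks and exact diagonalization that the half-filled ground state phase separates for $V\gtrsim1.7t$, into empty and full regions for $V\gtrsim1.9t$. Hartree–Fock theory also gives phase separation, with weak chiral pairing in the coexisting phases [7].

Rigorous methods have covered much less. Quantum Pirogov–Sinai theory requires $V\gg t$ [8]. Kennedy's Peierls argument reaches all $V>2t$, but for hard-core bosons, whose path weights are positive [9]. Segregation in the Falicov–Kimball model relies on an immobile species [10]. Yin and Lucas recently gave a Peierls argument that needs no spectral gap [11]. It concerns low-energy eigenstates of perturbed commuting Hamiltonians, and they list non-commuting ones as an open direction.

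In this Letter, we prove phase separation at zero and positive temperature, from infinite attraction down to and below $V=2t$. The mechanism is that fermionic exchange gives domain walls an energy proportional to their length. We also locate exactly the point where the coexisting phases acquire carriers, and compute their density near it. To our knowledge this is the first proof of coexistence between two itinerant phases of the model.

We label the unit cells by $z\in\mathbb Z^2$. The site $B_z$ is joined to $A_{z+e_\alpha}$, with $e_\alpha=(1,0),(0,1),(0,0)$. Setting $t=k_B=1$, the Hamiltonian is

$$
H=\sum_b h_b-\mu\sum_i n_i,\qquad h_b=\tfrac V2D_b-X_b, \tag{1}
$$

where $D_b=(n_i-n_j)^2$ and $X_b=c_i^\dagger c_j+c_j^\dagger c_i$ on the bond $b=\langle i,j\rangle$. This is the model of ref. [5] with the chemical potential shifted by $3V/2$. Each $h_b$ is invariant under the particle-hole transformation $c_i\to\pm c_i^\dagger$, with opposite signs on the two sublattices.

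We write $\lambda=\max(2-V,0)$. The bond energy at $V=2$ is

$$
g_b=D_b-X_b=p_b^\dagger p_b,\qquad p_b=c_i(1-n_j)-c_j(1-n_i).
$$

Since $\pm X_b\le D_b\le1$, we have for all $V>0$

$$
h_b\ge\tfrac V4g_b-\tfrac\lambda2 . \tag{2}
$$

An *equilibrium state* $\omega$ is a translation-invariant state of the infinite lattice that minimizes the free energy per site. A *pure phase* is an ergodic equilibrium state, and every equilibrium state is a mixture of pure phases. For $T>0$, equilibrium states obey the energy–entropy inequality

$$
\operatorname{Re}\omega(A^\dagger[H,A])\ \ge\ T\,\omega(A^\dagger A)\ln\frac{\omega(A^\dagger A)}{\omega(AA^\dagger)} \tag{3}
$$

for every local operator $A$ (ref. [12], theorem 5.3.15, and ref. [13] for fermions).

At $T=0$, eq. (3) holds with zero on the right for $A$ of definite parity, which is all we need. Indeed, apply the channel with Kraus operators $\sqrt sA$ and $(1-sA^\dagger A)^{1/2}$ on a sparse lattice of translates. The energy per copy changes by $s\operatorname{Re}\omega(A^\dagger[H,A])+O(s^2)$, and this cannot be negative.

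Probabilities refer to the occupation numbers in $\omega$, and $\rho$ is the density per site. The letters $C,c$ denote positive constants that may change from line to line. Our main result is the following.

**Theorem 1.** *For every $\eta\in(0,\frac12)$ there is $\epsilon>0$ with the following property. If $V\ge2-\epsilon$ and $0\le T\le\epsilon V$, then no pure phase, at any $\mu$, has $\eta<\rho<1-\eta$. At $\mu=0$, pure phases with $\rho\le\eta$ and with $\rho\ge1-\eta$ coexist.*

To describe these phases, let $\xi_\pm(\mathbf k)=3\pm|\gamma_{\mathbf k}|$ be the free bands measured from their bottom. Here $\gamma_{\mathbf k}=\sum_\alpha e^{i\mathbf k\cdot\mathbf c_\alpha}$ and the $\mathbf c_\alpha$ are the unit bond vectors. Let $\nu_\pm(\mathbf k)\in[0,1]$ be the band occupations. The symbol $\int$ stands for the average over the Brillouin zone and the two bands, so that $\rho=\int\nu$.

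**Theorem 2.** *Let $T=0$.*

*(a) For $V\ge2$ and any $\mu$, every pure phase is the empty or the full lattice. For $0\le V<2$ and $\mu=0$, neither is a ground state.*

*(b) Let $\mu=0$ and $V=2-\lambda$ with $\lambda>0$ small. Let $\nu^0$ be the indicator of $\xi<E_F=3\lambda/2$. Every pure phase with $\rho\le\frac12$ satisfies*

$$
\int|\nu-\nu^0|\le Cy,\qquad y=\lambda^{17/16}\ln(1/\lambda). \tag{4}
$$

*Its density and its energy per site are*

$$
\rho=\frac{3\sqrt3}{8\pi}\lambda+O(y),\qquad e=-\frac{9\sqrt3}{32\pi}\lambda^2+O(y^2). \tag{5}
$$

Part (a) is elementary, and it replaces the numerical value $1.9$ of ref. [6] by $2$. The work lies in theorem 1 and in part (b).

We begin with the origin of the wall energy. A *box* $Q$ of side $L$ is a square of $L^2$ cells, hence $2L^2$ sites. We write $N_Q$ for its particle number and $G_Q=\sum_{b\subset Q}g_b$. A box is *sparse* if it holds at most one particle, *dense* if it holds at most one hole, and *mixed* otherwise.

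**Lemma 1.** *For each side $L\ge2$ there is $\Delta_L>0$ such that $G_Q\ge\Delta_L\mathbf 1[Q\text{ mixed}]$.*

*Proof.* Since $G_Q\ge0$ conserves $N_Q$, it suffices to show that it has no zero mode with $2\le N_Q\le2L^2-2$. A zero mode is annihilated by every $p_b$. Its antisymmetric wave function $\psi$ is therefore unchanged when a particle hops to an empty neighboring site. The box is connected, so $|\psi|$ is the same on all configurations.

Take a site with three neighbors in $Q$. Choose a configuration in which two of the neighbors are occupied, while the third neighbor and the center are empty. Using the third neighbor as a siding, six hops exchange the two particles. Hence $\psi=-\psi=0$. ∎

We call boxes of side 2 *plaquettes*. Let $W$, $W_+$ and $W_-$ count the mixed, dense and sparse plaquettes contained in $Q$, overlaps allowed. A bond lies in at most four plaquettes, so

$$
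G_Q\ge\tfrac14\Delta_2W. \tag{6}
$$

For $\theta\in(0,\frac12)$ we fix an even integer $r\ge\theta^{-1/2}$.

**Lemma 2.** *(i) If $L$ is even and $N_Q\le L^2$, then $W_+\le19W^2$.*

*(ii) If $L$ is a multiple of $r$, large enough depending on $\theta$, then $G_Q\ge c_0\sqrt\theta\,L$ in every sector with density in $[\theta,1-\theta]$. Here $c_0=\Delta_2/140$.*

*Proof.* (i) The plaquettes form an $(L-1)\times(L-1)$ array. Neighbors in a row or column share four sites, so a sparse plaquette is never next to a dense one. The claim is trivial if $W\ge L-1$.

Otherwise some row and some column contain no mixed plaquette. All such rows and columns are of one and the same type, because they cross. The other type is confined to the intersections of the remaining rows and columns, of which there are at most $W^2$. Thus $W_+\le W^2$ or $W_-\le W^2$.

In the second case, tile $Q$ with $L^2/4$ disjoint plaquettes. At most $L^2/7$ of them are dense, so $3L^2/28\le W_-+W\le2W^2$. This gives $W_+\le L^2\le19W^2$.

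(ii) By particle-hole symmetry we may assume $2\theta L^2\le N_Q\le L^2$. Tile $Q$ with boxes of side $r$, and let $W'$ count the mixed ones. The sparse ones hold at most $L^2/r^2\le\theta L^2$ particles. The dense ones hold at most $8W_+\le152W^2$. Therefore

$$
\theta L^2\le2r^2W'+152W^2 ,
$$

and every configuration has $W\ge L\sqrt{\theta/304}$ or $W'\ge\theta L^2/4r^2$. Lemma 1 and eq. (6) give $G_Q\ge\frac18\Delta_2W+\frac12\Delta_rW'$. The right side is diagonal, and it is at least $c_0\sqrt\theta L$ for large $L$. ∎

We next define contours. Let $\theta<1/16$, and tile the lattice with *blocks*, which are boxes whose side $\ell$ is a multiple of $r$. The corners of the blocks are called *vertices*, and each vertex has eight neighbors. Let $Q_v$ be the box formed by the four blocks around $v$, and let $m_v$ be its density. The *label* of $v$ is $-$ if $m_v\le2\theta$, is $+$ if $m_v\ge1-2\theta$, and is $0$ otherwise. Two boxes of side $2\ell$ that share a quarter of their sites cannot have opposite labels.

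A *contour* $\Gamma$ is a finite connected component $Z$ of the vertices labeled 0 in some configuration, together with the labels $\pm$ on the set $\partial Z$ of its outside neighbors. We put $S=Z\cup\partial Z$ and note that $|\partial Z|\le8|Z|$. A configuration *matches* $\Gamma$ if its labels differ from those of $\Gamma$ on at most $|Z|/\sqrt\ell$ vertices of $S$.

**Lemma 3.** *For every sufficiently small $\theta$ there are $\ell_0$ and $\kappa\in(0,1)$ such that the following holds. If $\mu=0$, $\ell\ge\ell_0$, $\lambda\le\kappa/\ell$ and $T\le\kappa V/\ell$, then in every equilibrium state*

$$
\operatorname{Prob}(\text{the configuration matches }\Gamma)\le e^{-\ell|Z|}. \tag{7}
$$

The proof applies eq. (3) to operators that first select the contour gently and then erase it. Flipping the interior of a contour is Peierls' idea, used in a quantum setting in ref. [11]. The gentle selection is an exponential weight of Agmon type [14]. A flip alone does not control a wall made of moving fermions, so we also empty its neighborhood.

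*Proof.* Take a configuration in which $\Gamma$ occurs. Give a block the sign $+$ if it is more than half filled, and $-$ otherwise. A *wall* is a side shared by two blocks of opposite signs. Both ends of a wall have label 0, and an even number of walls meet at each vertex. The walls ending in $Z$ therefore bound a finite union $F$ of blocks.

After the signs in $F$ are reversed, no wall ends in $S$. As $S$ is connected, all blocks touching $S$ then have a common sign. We take it to be $-$; the other case follows by exchanging particles and holes. For $w\in\partial Z$, the box $Q_w$ thus lies inside $F$ if its label is $+$, and outside $F$ if its label is $-$.

Let $R_0=\bigcup_{v\in Z}Q_v$, and let $R_a$ be the set of cells within maximum-norm distance $a$ of $R_0$. We will use three facts:

- Every bond leaving $F$ lies inside $R_0$.
- The layers $R_{a+1}\setminus R_a$, $0\le a<\ell$, are disjoint and are covered by the boxes $Q_w$, $w\in\partial Z$.
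- $R_\ell$ has at most $32\ell^2|Z|$ sites.

Let $U$ implement the particle-hole transformation on $F$ alone. It is the product of $c_i+c_i^\dagger$ over the $A$ sites of $F$ and $\mathrm i(c_i-c_i^\dagger)$ over its $B$ sites, an even number of factors. For fixed $a<\ell$ consider all the operators

$$
M=\Big(\prod_{i\in R_a}o_i\Big)U,\qquad o_i\in\{1-n_i,\ c_i\},
$$

with the sites in a fixed order. They describe flipping $F$ and then emptying $R_a$, and they satisfy

$$
\sum M^\dagger M=1,\qquad \sum MM^\dagger\le2^{32\ell^2|Z|}. \tag{8}
$$

The sum $\sum M^\dagger h_bM$ equals $h_b$ if $b$ does not touch $R_a$, and it vanishes if $b\subset R_a$. If $b$ has exactly one end $i$ outside $R_a$, it equals $\frac V2U^\dagger n_iU$.

For $v\in S$, let $d_v\in[0,1]$ be the distance from $m_v$ to the density interval that $\Gamma$ prescribes at $v$. Put $d=\sum_{v\in S}d_v$. For $w\in\partial Z$ we have $\sum_{i\in Q_w}U^\dagger n_iU\le8\ell^2(2\theta+d_w)$. Averaged over $a=0,\dots,\ell-1$, the energy created on the bonds leaving $R_a$ is thus at most

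$$
12V\ell\sum_{w\in\partial Z}(2\theta+d_w)\le192\,\theta V\ell|Z|+12V\ell d . \tag{9}
$$

For $v\in Z$, lemma 2 gives $G_{Q_v}\ge2c_0\sqrt\theta\,\ell\,(1-d_v/\theta)$. A bond lies in at most four boxes $Q_v$. By eq. (2), the energy removed from the bonds touching $R_a$ is therefore at least

$$
\tfrac18c_0\sqrt\theta\,V\ell\,\big(|Z|-d/\theta\big)-48\lambda\ell^2|Z| . \tag{10}
$$

The gain is of order $\sqrt\theta$ and the cost of order $\theta$. We take $\theta$ so small that $192\theta\le c_0\sqrt\theta/16$, and set $c_1=c_0\sqrt\theta/32$. This yields the operator inequality

$$
\frac1\ell\sum_{a=0}^{\ell-1}\sum_MM^\dagger[H,M]\le-2c_1V\ell|Z|+C_\theta V\ell d+48\lambda\ell^2|Z|, \tag{11}
$$

where $C_\theta$ depends only on $\theta$.

Now set $f=\exp(-\ell^{3/2}d/2)$ and $x=\omega(f^2)>0$. A matching configuration has $f^2\ge e^{-\ell|Z|}$, so it suffices to prove $x\le e^{-2\ell|Z|}$. Suppose this is false, and let $\omega_f=\omega(f\,\cdot\,f)/x$. Jensen's inequality applied to $\omega_f(f^{-2})=1/x$ gives

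$$
\omega_f(d)\le2|Z|/\sqrt\ell . \tag{12}
$$

The weight $f$ costs little energy. A hop changes $f$ only if it crosses the boundary of some $Q_v$, $v\in S$, and there are at most $C\ell|Z|$ such bonds. It then changes $d$ by at most $\ell^{-2}$, hence $\ln f$ by at most $\ell^{-1/2}/2$.

In the occupation basis, $f^{-1}[f,[h_b,f]]f^{-1}$ has at most one nonzero entry in each row and column. That entry has modulus $(f-f')^2/ff'\le C/\ell$, where $f$ and $f'$ are the weights before and after the hop. Consequently

$$
\operatorname{Re}\omega(f[H,f])=\tfrac12\sum_b\omega([f,[h_b,f]])\le Cx|Z| . \tag{13}
$$

Finally take $A=Mf$. By eq. (8),

$$
\sum_MA^\dagger[H,A]=f\Big(\sum_MM^\dagger[H,M]\Big)f+f[H,f].
$$

By eqs. (11)–(13), some value of $a$ gives

$$
\sum_M\operatorname{Re}\omega(A^\dagger[H,A])\le x|Z|\big(-2c_1V\ell+2C_\theta V\sqrt\ell+48\kappa\ell+C\big)\le-c_1V\ell|Z|\,x ,
$$

provided $\ell_0$ is large and $\kappa$ is small. Here we used $V\ge1$. At $T=0$ this contradicts eq. (3).

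At $T>0$ we sum eq. (3) over $M$ and use the log-sum inequality. Since $f\le1$, eq. (8) bounds $\sum_M\omega(AA^\dagger)$, and we obtain

$$
\ln x\le\big(32\ln2-c_1/\kappa\big)\ell^2|Z| .
$$

For small $\kappa$ this is below $-2\ell|Z|$, again a contradiction. ∎

*Proof of theorem 1.* We work under the hypotheses of lemma 3. At most $C^k$ contours with $|Z|=k$ contain a given vertex. We enlarge $\ell_0$ so that the sums below converge.

We first exclude infinite components of vertices labeled 0. Take a square $\Lambda$ of $Y\times Y$ blocks, and modify the configuration by emptying everything outside $\Lambda$. Labels of interior vertices are unchanged. An interior vertex in an infinite component of the original configuration then belongs to a contour of the modified one that comes within one step of the boundary of $\Lambda$. There are $O(Y)$ such contours, and they are of three kinds.

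- Those with $|Z|\le\sqrt Y$ contain $O(Y^{3/2})$ vertices in total.
- Those not matched by the original configuration contain $O(Y\sqrt\ell)$ vertices in total. Indeed, mismatches occur only at $O(Y)$ vertices near the boundary, and each of these lies in at most nine sets $S$.
- Any other is a matched contour with $|Z|>\sqrt Y$. By eq. (7), one exists with probability at most $(Y+1)^2\sum_{k>\sqrt Y}C^ke^{-\ell k}$, which tends to zero.

The expected number of vertices of $\Lambda$ in infinite components is therefore $o(Y^2)$. By translation invariance, almost surely there are none.

Now take two vertices. If either has label 0, it lies on a contour. If their labels are opposite, a finite closed wall surrounds one of them. In both cases a contour of some size $k$ passes within distance $k$ of one of the two vertices. This has probability at most $\sum_{k\ge1}Ck^2C^ke^{-\ell k}\le Ce^{-\ell}$.

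Let $\sigma(z)\in\{0,\pm1\}$ be the label of the box of side $2\ell$ at an arbitrary position $z\in\mathbb Z^2$. Such a box shares at least a quarter of its sites with some $Q_v$, so the two cannot have opposite labels. Hence $\omega(\sigma(z)\sigma(z'))\ge1-Ce^{-\ell}$ for all $z,z'$. In a pure phase, averaging over $z'$ gives $\omega(\sigma)^2\ge1-Ce^{-\ell}$, and so

$$
\operatorname{Prob}(\sigma\ne-1)\le Ce^{-\ell}\quad\text{or}\quad\operatorname{Prob}(\sigma\ne+1)\le Ce^{-\ell}. \tag{14}
$$

Thus $\min(\rho,1-\rho)\le2\theta+Ce^{-\ell}$. We choose $\theta$ and then $\ell$ to make this at most $\eta$, and we set $\epsilon=\kappa/\ell$.

At $\mu=0$, particle-hole symmetry maps a pure phase of density $\rho$ to one of density $1-\rho$, so both kinds occur. By the variational principle, the density of an equilibrium state at $\mu<0$ is at most that of any equilibrium state at $\mu=0$. It is therefore at most $\eta$. The case $\mu>0$ is symmetric. ∎

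Theorem 1 is false for hard-core bosons. At $V=2$ they form the isotropic Heisenberg ferromagnet, whose density is continuous at $\mu=0$ for all $T>0$ [15]. The step that fails for them is the exchange argument of lemma 1.

The theorem also survives an added second-neighbor term $V_2\sum(n_i-\frac12)(n_j-\frac12)$ with $|V_2|\le\epsilon V$, after reducing $\epsilon$. This term is diagonal and particle-hole symmetric, so it only adds $C|V_2|\ell^2|Z|$ to eq. (11). The longer-range repulsion proposed in refs. [6,7] must therefore exceed a threshold before it can restore a homogeneous state near half filling.

We now turn to the ground states. Introduce

$$
u_b=c_i-c_j=p_b+q_b,\qquad q_b=c_in_j-c_jn_i ,
$$

so that $q_b^\dagger q_b=2n_in_j$ and $u_b^\dagger u_b=g_b+2n_in_j$. In a box we set $P_Q=\sum_{b\subset Q}n_in_j$ and $K_Q=\sum_{b\subset Q}u_b^\dagger u_b$. Let $\mathcal G$, $\mathcal P$ and $\mathcal K$ be the expectations per site of $\sum_bg_b$, $\sum_bn_in_j$ and $\sum_bu_b^\dagger u_b$. Then $\mathcal K=\mathcal G+2\mathcal P=\int\xi\nu$.

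For $0\le V<2$ and $\mu=0$, the energy per site of any translation-invariant state is

$$
e=\mathcal K-E_F\rho-V\mathcal P\ \ge\ \mathcal G-E_F\rho . \tag{15}
$$

Using the free Fermi sea as a trial state shows that the ground-state energy obeys

$$
e\le e_0=\int(\xi-E_F)\nu^0<0 . \tag{16}
$$

*Proof of theorem 2(a).* The empty and full lattices have zero energy at $\mu=0$, so eq. (16) settles the case $V<2$.

For $V\ge2$ we have $h_b\ge g_b\ge0$, and the empty or the full lattice minimizes all terms of $H$ at once. Every ground state therefore has $\omega(g_b)=0$. By lemma 1 no box is mixed, so each box contains at most three bonds with $D_b=1$. Translation invariance and $L\to\infty$ give $\omega(D_b)=0$. The state is thus a mixture of the empty and full lattices. ∎

*Proof of theorem 2(b).* We fix a value of $\theta$ allowed by lemma 3. Let $\ell$ be the first multiple of $r$ above $4\ln(1/\lambda)$. For small $\lambda$ lemma 3 applies, and $\rho\le\frac12$ selects the first alternative in eq. (14).

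A box $Q$ of side $2\ell$ is thus at most half filled, except with probability $C\lambda^4$. In that case lemma 2(i) and $W_+\le4\ell^2$ give $W_+\le C\ell W$. A doubly occupied bond lies in a plaquette that is not sparse, so $P_Q\le C(W+W_+)\le C\ell W$. With eq. (6) we obtain $\mathcal P\le C\ell\mathcal G+C\lambda^4$.

Equations (15) and (16) give $\mathcal G\le E_F\rho$. There are at most $Cs$ one-particle states per site with $\xi\le s$. Hence $\rho\le Cs+\mathcal K/s$ for all $s>0$, that is, $\rho\le C\sqrt{\mathcal K}$. Altogether $\mathcal K\le C\ell\lambda\sqrt{\mathcal K}+C\lambda^4$, so

$$
\mathcal K\le C\lambda^2\ln^2(1/\lambda). \tag{17}
$$

Next we show that $\mathcal G$ controls the kinetic energy of the slow modes with the sharp constant. Isolating the slow modes in this way follows the strategy of ref. [16] for dilute Fermi gases.

Let $J=\lceil\lambda^{-1/8}\rceil$ and $L=J^3$. For each direction $\alpha$, an overbar denotes the average over the $L^2$ bonds of that direction whose $B$ site lies in a fixed box of side $L$. These bonds are disjoint, and they lie in a box $Q$ of side $2L$. We have two bounds,

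$$
\bar q^\dagger\bar q\le2L^{-4}N_QP_Q,\qquad \bar q^\dagger\bar q\le\{\bar q^\dagger,\bar q\}\le2L^{-2}. \tag{18}
$$

The first is the Cauchy–Schwarz inequality: $q_b$ leaves $b$ singly occupied, so at most $N_Q$ terms contribute to any final configuration. The second holds because odd operators on disjoint bonds anticommute, while $\{q_b^\dagger,q_b\}\le2$.

The graph Laplacian of a box of side $J$ has one zero mode and a gap of at least $c/J^2$. The zero mode holds at most one fermion. Summing over the $4J^4$ boxes of side $J$ that tile $Q$ gives $N_Q\le4J^4+CJ^2K_Q$. Since $K_Q\ge0$ commutes with $N_Q$, it follows that

$$
\mathbf 1[N_Q>8J^4]\le CJ^{-2}K_Q .
$$

The operator $\bar q^\dagger\bar q$ also commutes with $N_Q$. We use the first bound of eq. (18) when $N_Q\le8J^4$, and the second otherwise. With $2P_Q\le K_Q$ and $\omega(K_Q)\le CL^2\mathcal K$, we find

$$
\omega(\bar q^\dagger\bar q)\le C\mathcal K/J^2 . \tag{19}
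$$

By convexity, $\frac12\sum_\alpha\omega(\bar p^\dagger\bar p)\le\mathcal G$. In Fourier space, $\frac12\sum_\alpha\omega(\bar u^\dagger\bar u)=\int|\chi|^2\xi\nu$, where $\chi(\mathbf k)$ is the average of the plane wave over the cells of the box of side $L$. The triangle inequality for $\bar u=\bar p+\bar q$, with $\mathcal G\le\mathcal K$, gives

$$
\int|\chi|^2\xi\nu\le\big(\sqrt{\mathcal G}+C\sqrt{\mathcal K}/J\big)^2\le\mathcal G+C\lambda^{1/8}\mathcal K . \tag{20}
$$

Put $\tilde\xi=\min(\xi,2E_F)$. We claim that $\tilde\xi\le(|\chi|^2+C\lambda^{1/8})\xi$. For $\xi\le\lambda^{7/8}$ this follows from $1-|\chi|^2\le CL^2|\mathbf k|^2\le CL^2\xi$. For $\xi>\lambda^{7/8}$ it follows from $\tilde\xi\le3\lambda$.

Equations (15), (17) and (20), together with $0\le\nu\le1$, now give

$$
e\ \ge\ \int(\tilde\xi-E_F)\nu-Cy^2\ =\ e_0+\int|\tilde\xi-E_F|\,|\nu-\nu^0|-Cy^2 . \tag{21}
$$

Comparison with eq. (16) shows that $e=e_0+O(y^2)$ and that the last integral is at most $Cy^2$. The shell $|\xi-E_F|<y$ has measure at most $Cy$. Outside it $|\tilde\xi-E_F|\ge y$, because $y<E_F$ for small $\lambda$. This proves eq. (4).

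Finally, $\xi_-=\frac34|\mathbf k|^2+O(|\mathbf k|^4)$ and the area per site is $3\sqrt3/4$. The density of states near the band bottom is thus $\sqrt3/4\pi+O(\xi)$, and eq. (5) follows. ∎

Theorem 2 identifies an exact gap-closing transition. For $V>2$ and $\mu=0$, the cheapest excitation of the empty lattice costs $3(V-2)/2$. A particle at the band bottom has this energy. Nothing is cheaper, because $h_b\ge(V/2-1)D_b$ and any finite nonempty set of sites has at least three boundary bonds.

The gap closes at $V=2$, where a particle pocket opens in one phase and a hole pocket in the other. To the accuracy of eq. (4), this is a Lifshitz transition. The ground-state energy is singular there, and it has no singularity at the three couplings of ref. [5].

The pockets leave little room for pairing. The general bound of the pairing matrix by the one-body density matrix [17] gives, on average over the two sublattices,

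$$
\sum_j|\omega(c_ic_j)|^2\le\int\nu(1-\nu)\le Cy .
$$

The condensate fraction is therefore at most $C\lambda^{1/16}\ln(1/\lambda)$.

It remains to ask whether a superfluid could appear at temperatures above those of theorem 1. Take $V>2$ and the Gibbs state on a periodic square array of cells, at any $T>0$ and any $\mu$. The free energy is at most the energy of the empty or the full lattice, and the entropy per site is at most $\ln2$. Hence $\langle h_b\rangle\le\frac23T\ln2$, and

$$
|\langle X_b\rangle|\le\langle D_b\rangle\le\frac{4T\ln2}{3(V-2)} .
$$

We bound the stiffness by the kinetic energy, as in refs. [18,19]. The untwisted Gibbs state carries no current and has the same $\langle X_b\rangle$ on all bonds. Used as a trial state, it shows that a uniform vector potential $\mathbf A$ raises the free energy per unit area by at most $|\langle X_b\rangle||\mathbf A|^2/(2\sqrt3)$. The pair stiffness $\Upsilon$ is defined by writing the increase as $\frac12\Upsilon|2\mathbf A|^2$ for small $\mathbf A$. Therefore

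$$
\frac\Upsilon T\le\frac{\ln2}{3\sqrt3\,(V-2)} . \tag{22}
$$

The Nelson–Kosterlitz criterion requires $\Upsilon/T\ge2/\pi$ in a Kosterlitz–Thouless superfluid [20]. The rigorous bound (22) lies below this value for all $V\ge2.21$, and more than six times below it for $V\ge3.36$. By this criterion, none of the superfluids of ref. [5] survives at any temperature.

In conclusion, attractive spinless fermions in a honeycomb lattice phase separate at low temperature for all $V\ge(2-\epsilon)t$. The proof uses no bulk spectral gap, no positivity of path weights and no expansion in the hopping. At $T=0$ the coexisting phases acquire carriers exactly at $V=2t$, with the density given by eq. (5).

Two questions remain open. The constant $\epsilon$ produced by the proof is very small, so the onset $V\approx1.7t$ of ref. [6] still rests on numerics. Our bounds also allow a weak chiral pairing of the two Fermi pockets, as found in ref. [7], and deciding whether it occurs will require much finer energy estimates.

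**References**

[1] Emery V. J., Kivelson S. A. and Lin H. Q., *Phys. Rev. Lett.*, **64** (1990) 475.

[2] Read N. and Green D., *Phys. Rev. B*, **61** (2000) 10267.

[3] Bloch I., Dalibard J. and Zwerger W., *Rev. Mod. Phys.*, **80** (2008) 885.

[4] Massignan P., Sanpera A. and Lewenstein M., *Phys. Rev. A*, **81** (2010) 031607(R).

[5] Poletti D., Miniatura C. and Grémaud B., *EPL*, **93** (2011) 37008.

[6] Corboz P., Capponi S., Läuchli A. M., Bauer B. and Orús R., arXiv:1204.4791 (2012).

[7] Zhang J., Tewari S. and Scarola V. W., arXiv:2106.04583 (2021).

[8] Datta N., Fernández R. and Fröhlich J., *J. Stat. Phys.*, **84** (1996) 455.

[9] Kennedy T., *Commun. Math. Phys.*, **100** (1985) 447.

[10] Freericks J. K., Lieb E. H. and Ueltschi D., *Phys. Rev. Lett.*, **88** (2002) 106401.

[11] Yin C. and Lucas A., arXiv:2603.13212 (2026).

[12] Bratteli O. and Robinson D. W., *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd edition (Springer, Berlin) 1997.

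[13] Araki H. and Moriya H., *Rev. Math. Phys.*, **15** (2003) 93.

[14] Agmon S., *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press) 1982.

[15] Mermin N. D. and Wagner H., *Phys. Rev. Lett.*, **17** (1966) 1133.

[16] Lieb E. H., Seiringer R. and Solovej J. P., *Phys. Rev. A*, **71** (2005) 053605.

[17] Bach V., Lieb E. H. and Solovej J. P., *J. Stat. Phys.*, **76** (1994) 3.

[18] Paramekanti A., Trivedi N. and Randeria M., *Phys. Rev. B*, **57** (1998) 11639.

[19] Hazra T., Verma N. and Randeria M., *Phys. Rev. X*, **9** (2019) 031049.

[20] Nelson D. R. and Kosterlitz J. M., *Phys. Rev. Lett.*, **39** (1977) 1201.
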